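\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsthm,amssymb,amsfonts,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}

\title{Sharp Comparison of Analytic and Geometric Rank,\\ and Stability under Field Extensions}
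\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best constants in the stability of tensor ranks under field extensions, and obtain three results for tensors of order $d$ over $\F_q$. (1) The analytic rank is at least $\kappa=-\log_q(1-(1-1/q)^{d-1})$ times the geometric rank. This is optimal for every $d$ and $q$. It gives the field-independent bound $\GR\le 2^{d-1}\ln 2\cdot\AR$, where the previous constant was $\exp(O(d\log\log d))$. (2) A finite field extension multiplies the analytic rank by a factor between $1/(d-1)$ and $(d-1)/\kappa$. These bounds are optimal up to factors $2$ and $d-1$, respectively. (3) The ratio of the analytic rank to the geometric rank can approach $d/2$, and the constant $d/2$ in Derksen's stability theorem for slice rank is optimal over every finite field.
\end{abstract}

\section{Introduction}

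Let $T\in\F_q^{n_1}\otimes\cdots\otimes\F_q^{n_d}$ be a tensor of order $d\ge2$. Its \emph{analytic rank} $\AR(T)$ \cite{GW11} and its \emph{geometric rank} $\GR(T)$ \cite{KMZ23} both measure the size of the variety defined by $T(x_1,\dots,x_{d-1},\cdot)=0$. The first counts its rational points and the second is its codimension. Chen and Ye \cite[Theorem~4.2]{CY25} proved that the analytic rank is \emph{stable under field extensions}: there are positive constants $c$ and $C$, depending only on $d$ and $q$, such that
\begin{equation}\label{eq:stab}
c\AR(T)\le\AR(T^{\F})\le C\AR(T)
\end{equation}
for every finite extension $\F/\F_q$. Here $T^\F$ is $T$ regarded as a tensor over $\F$. From \eqref{eq:stab} they deduced that $\AR$ and $\GR$ agree up to constant factors \cite[Proposition~4.4]{CY25}.

Moshkovitz and Zhu \cite{MZ24} removed the dependence on $q$, with $c=1/(8d^2)$ and $C=8d^2(2\log_2d+8)^{d-1}$. Independently of \cite{CY25}, Baily and Lampert \cite{BL24} proved that
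\begin{equation}\label{eq:BL}
\AR(T)\le(d-1)\GR(T),\qquad \GR(T)\le \exp(O(d\log\log d))\AR(T).
\end{equation}
When $q\ge d$, B\'ezout's theorem gives $\GR(T)\le(1-\log_q(d-1))^{-1}\AR(T)$; see \cite{CM22,AKZ21,BL24}. Most recently, Chen and Ye \cite{CY26} showed that the partition rank is also bounded linearly by the analytic rank, which settles the four conjectures proved equivalent in \cite{CY25}. Thus the linear relations among these ranks over finite fields are now known, and it remains to find the constants.

\begin{problem}\label{prob:1}
What is the least possible analytic rank of a tensor of order $d$ over $\F_q$ with geometric rank $r$?
\end{problem}

\begin{problem}\label{prob:2}
What are the largest $c=c(d,q)$ and the smallest $C=C(d,q)$ for which \eqref{eq:stab} holds?
\end{problem}

\subsection*{Main results}
Put
\begin{equation}\label{eq:kappa}
\kappa(d,q)\coloneqq-\log_q\Bigl(1-\bigl(1-\tfrac1q\bigr)^{d-1}\Bigr).
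\end{equation}
Lovett \cite{Lov19} observed that the identity tensor $\Id_r$ has analytic rank $\kappa(d,q)r$. In Theorem~\ref{thm:sharp} we solve Problem~\ref{prob:1} by showing that the identity tensor is extremal:
\begin{equation}\label{eq:main}
\AR(T)\ge\kappa(d,q)\GR(T)\qquad\text{for all $d$, $q$ and $T$.}
\end{equation}
In particular, the best constant in $\GR\le C\AR$ that works for all finite fields is exactly $1/\kappa(d,2)$. This is less than $2^{d-1}\ln2$, and is about $2.41$ for $d=3$.

We deduce \eqref{eq:main} from a sharp Schwartz--Zippel inequality in higher codimension, valid over any field (Theorem~\ref{thm:grid}). The proof uses the method of multiplicities \cite{DKSS13}. The closest earlier argument is due to Moshkovitz and Zhu \cite{MZ26}, who used multiplicities to compare the maximal rank and the generic rank of a matrix of $k$-linear forms, with the sharp factor $(1-1/q)^k$. To obtain a bound that decays exponentially with the codimension, we follow the Hilbert series of all powers of the defining ideal while the blocks of variables are specialized one at a time.

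For Problem~\ref{prob:2}, Theorems~\ref{thm:stab} and~\ref{thm:lower} give
\begin{equation}\label{eq:constants}
\frac1{d-1}\le c(d,q)\le\frac2d,\qquad \frac1{\kappa(d,q)}\le C(d,q)\le\frac{d-1}{\kappa(d,q)}.
\end{equation}
Hence $c(d,q)$ is determined up to a factor $2$. For fixed $q$, we obtain the exact exponential growth rate $C(d,q)=(q/(q-1))^{d+O(\log d)}$. The inequality $c(d,q)\ge1/(d-1)$ is obtained from the argument of Baily and Lampert. We do not determine $c(d,q)$ and $C(d,q)$ exactly; see Conjecture~\ref{conj}.

The inequality $c(d,q)\le2/d$ comes from explicit tensors whose analytic rank is almost $d/2$ times their slice rank over an extension field. These tensors show that the constant $d-1$ in \eqref{eq:BL} is optimal up to a factor $2$, and that Derksen's bound \cite{Der22} for the slice rank under field extensions is optimal. They also show that the limit in \cite[Theorem~4.3]{CY25} has to be read as a lower limit (Remark~\ref{rmk:limit}).

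Table~\ref{tab} lists what is now known about the least constant $B$ in each inequality.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Inequality & Earlier bound for all $q$ & Least constant over $\F_q$\\ \hline
$\GR(T)\le B\AR(T)$ & $\exp(O(d\log\log d))$ \cite{MZ24,BL24} & $B=1/\kappa$\\
$\AR(T^\F)\le B\AR(T)$ & $\exp(O(d\log\log d))$ \cite{MZ24,BL24} & $1/\kappa\le B\le(d-1)/\kappa$\\
$\AR(T)\le B\AR(T^\F)$ & $8d^2$ \cite{MZ24} & $d/2\le B\le d-1$\\
$\AR(T)\le B\GR(T)$ & $d-1$ \cite{BL24} & $d/2\le B\le d-1$\\
$\SR(T)\le B\SR(T^\F)$ & $d/2$ \cite{Der22} & $B=d/2$
\end{tabular}
\caption{Summary of results, with $\kappa=\kappa(d,q)$.}\label{tab}
\end{table}

\section{Notations}

\subsection{Ranks of tensors}
Let $\K$ be a field and $d\ge2$. We view $T\in\K^{n_1}\otimes\cdots\otimes\K^{n_d}$ as a $d$-linear form on $\K^{n_1}\times\cdots\times\K^{n_d}$. Put $N\coloneqq n_1+\cdots+n_{d-1}$ and
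\[
Z(T)\coloneqq\bigl\{(x_1,\dots,x_{d-1})\in\overline\K^{\,N}:T(x_1,\dots,x_{d-1},\cdot)=0\bigr\}.
\]
This variety is defined by $n_d$ forms that are linear in each of $x_1,\dots,x_{d-1}$. The geometric rank and, when $\K=\F_q$, the analytic rank are
\[
\GR(T)\coloneqq\codim Z(T),\qquad \AR(T)\coloneqq-\log_q\frac{|Z(T)\cap\F_q^N|}{q^N}.
\]
The \emph{partition rank} $\PR(T)$ is the least number of summands in an expression of $T$ as a sum of products of two multilinear forms in complementary nonempty sets of blocks. The \emph{slice rank} $\SR(T)$ is defined in the same way, with one factor of each product required to be linear. Ranks of $T^\F$ are always taken over $\F$. Clearly $\GR(T^\F)=\GR(T)$. Finally, $\Id_r\coloneqq\sum_{i=1}^rx_{1,i}\cdots x_{d,i}$.

\subsection{Properties of ranks}

\begin{lemma}[{\cite{Lov19,KMZ23}}]\label{lem:order}
We have $\GR(T)\le\PR(T)\le\SR(T)$. Over a finite field we also have $\AR(T)\le\PR(T)$.
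\end{lemma}

\begin{lemma}\label{lem:slice}
If $T$ vanishes on a product of subspaces $U_1\times\cdots\times U_d$, then $\SR(T)\le\sum_j\codim U_j$.
\end{lemma}
\begin{proof}
Choose coordinates in which each $U_j$ is a coordinate subspace. Every monomial of $T$ is then divisible by one of the $\sum_j\codim U_j$ coordinates defining these subspaces.
\end{proof}

\begin{lemma}[Ranks of the identity tensor]\label{lem:kappa}
Over $\F_q$ we have $\GR(\Id_r)=r$ and $\AR(\Id_r)=\kappa(d,q)r$. Moreover,
\[
1-\log_q(d-1)\le\kappa(d,q)\le1,\qquad \kappa(d,q)\ge\kappa(d,2)>\frac1{2^{d-1}\ln2}.
\]
\end{lemma}
\begin{proof}
The variety $Z(\Id_r)$ is a product of $r$ copies of the hypersurface $y_1\cdots y_{d-1}=0$, which gives both ranks. Let $h_k(p)\coloneqq1-(1-p)^k$, so that $q^{-\kappa(d,q)}=h_{d-1}(1/q)$. The first pair of inequalities follows from $p\le h_k(p)\le kp$.

For $\gamma\ge1$ and $p,h\in[0,1]$, convexity gives $p^\gamma+h^\gamma\le(ph)^\gamma+(p+h-ph)^\gamma$. Since $h_k(p)=p+(1-p)h_{k-1}(p)$, induction on $k$ yields the standard inequality $h_k(p^\gamma)\le h_k(p)^\gamma$. Taking $p=1/2$ and $\gamma=\log_2q$ gives $\kappa(d,q)\ge\kappa(d,2)$. The last inequality follows from $-\ln(1-x)>x$.
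\end{proof}

\section{Zeros of multilinear forms on a grid}

In this section $\K$ is an algebraically closed field. For $k\ge0$, let $R\coloneqq\K[x_1,\dots,x_k]$, where $x_j$ is a block of $n_j$ variables. We grade $R$ by $\N^k$, using the degrees in the blocks. A \emph{$k$-linear form} is an element of $R$ of degree $(1,\dots,1)$, possibly zero. In particular, a $0$-linear form is a constant.

For a finitely generated graded $R$-module $M$ and $s\in(0,1)^k$, write
\[
H(M;s)\coloneqq\sum_{\alpha\in\N^k}(\dim M_\alpha)\,s^\alpha.
\]
Thus $H(R;s)=\prod_j(1-s_j)^{-n_j}$. Let $f=(f_1,\dots,f_r)$ be a tuple of $k$-linear forms generating the ideal $I$. With the convention $I^0=R$, we define for $z\in(0,1)$
\begin{equation}\label{eq:Phi}
\Phi_f(z;s)\coloneqq\frac1{H(R;s)}\sum_{c\ge0}z^c\,H(I^c/I^{c+1};s).
\end{equation}
Since $\sum_cH(I^c/I^{c+1};s)\le H(R;s)$, we have $0\le\Phi_f\le1$. All series in this section have nonnegative terms, so they may be rearranged freely. For example,
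\begin{equation}\label{eq:parts}
\sum_{c\ge0}z^cH(R/I^{c+1};s)=\frac1{1-z}\sum_{c\ge0}z^cH(I^c/I^{c+1};s).
\end{equation}
The function $\Phi_f$ is a discrete relative of Aluffi's integrals for Segre classes \cite{Alu16}, although we use no intersection theory. It can be computed in two extreme cases.

\begin{lemma}\label{lem:ends}
\begin{enumerate}[(a)]
\item If $k=0$, then $\Phi_f=1$ when $f=0$, and $\Phi_f=0$ otherwise.
\item If $k\ge1$ and $f_1,\dots,f_r$ is a regular sequence, then
\[
\Phi_f(z;s)=\Bigl(\frac{1-s_1\cdots s_k}{1-z\,s_1\cdots s_k}\Bigr)^r.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), $R=\K$ and $I$ is $0$ or $\K$, respectively. In (b), put $\sigma\coloneqq s_1\cdots s_k$. Regularity gives $H(R/I;s)=(1-\sigma)^rH(R;s)$. By Lemma~\ref{lem:rees}, $I^c/I^{c+1}$ is a free $R/I$-module whose basis consists of the monomials of degree $c$ in $f_1,\dots,f_r$. Each such monomial has degree $(c,\dots,c)$. Summing over $c$ contributes the factor $(1-z\sigma)^{-r}$.
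\end{proof}

We will pass from case (a) to case (b) one block at a time. The next lemma is the multiplicity estimate, stated for modules.

\begin{lemma}[Multiplicities on a grid]\label{lem:mult}
Let $P\coloneqq\K[y_1,\dots,y_n]$, and let $S\subseteq\K$ have $q$ elements. For $b\in S^n$, let $\fm_b\coloneqq(y_1-b_1,\dots,y_n-b_n)$. If $M$ is a finitely generated graded $P$-module generated in degree $c$, then for every $a\ge1$,
\[
\sum_{b\in S^n}\dim M/\fm_b^aM\le\sum_{0\le i<q(a+n)}\dim M_{c+i}.
\]
\end{lemma}
\begin{proof}
Let $h(y)\coloneqq\prod_{\lambda\in S}(y-\lambda)$ and $\fp\coloneqq(h(y_1),\dots,h(y_n))$. Then $\fp\subseteq\fm_b$ for all $b\in S^n$. The ideals $\fm_b^a$ are pairwise comaximal, so $M/\fp^aM$ surjects onto $\bigoplus_bM/\fm_b^aM$.

Put $D\coloneqq q(a+n)$. A monomial $y^\gamma$ of degree at least $D$ satisfies $\sum_i\lfloor\gamma_i/q\rfloor\ge a$. It is therefore divisible by some $y^{q\beta}$ with $|\beta|=a$. As $y^{q\beta}$ is the top-degree part of $\prod_ih(y_i)^{\beta_i}\in\fp^a$, the monomial $y^\gamma$ is congruent modulo $\fp^a$ to a polynomial of smaller degree. Hence $P=P_{<D}+\fp^a$, and $M=PM_c=P_{<D}M_c+\fp^aM$. This bounds $\dim M/\fp^aM$ as required.
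\end{proof}

The following proposition is the main step. It applies to arbitrary tuples. This is essential, because a specialization of a regular sequence need not be regular.

\begin{proposition}[Specializing one block]\label{prop:step}
Let $f$ be a tuple of $k$-linear forms with $k\ge1$, and put $n\coloneqq n_k$. For $b\in\K^n$, let $f^b\coloneqq f(x_1,\dots,x_{k-1},b)$. Let $S\subseteq\K$ have $q\ge2$ elements, let $z\in(0,1)$, and put $w\coloneqq z^{1/q}$. Then for every $s'\in(0,1)^{k-1}$,
\[
\frac1{q^n}\sum_{b\in S^n}\Phi_{f^b}(z;s')\le z^{-n-1}\,\Phi_f(z/w;\,s',w).
\]
\end{proposition}
\begin{proof}
Write $y\coloneqq x_k$ and $R=R'[y]$, where $R'\coloneqq\K[x_1,\dots,x_{k-1}]$. Let $H'$ denote the Hilbert series for the grading by the first $k-1$ blocks, evaluated at $s'$. Let $I\subseteq R$ and $J_b\subseteq R'$ be the ideals generated by $f$ and $f^b$, and set
\[
M^{(c)}\coloneqq I^c/I^{c+1},\qquad G_b\coloneqq\sum_{c\ge0}z^cH'(J_b^c/J_b^{c+1})=H'(R')\,\Phi_{f^b}(z;s').
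\]
Fix $b$. Since $f\equiv f^b$ modulo $\fm_bR$, we have
\[
\fa\coloneqq I+\fm_bR=J_bR+\fm_bR.
\]
We use each description of $\fa$ to study $R/\fa^{a+1}$.

First, $R=\bigoplus_{\beta\in\N^n}R'(y-b)^\beta$, and the second description gives
\[
R/\fa^{a+1}\cong\bigoplus_{|\beta|\le a}R'/J_b^{\,a+1-|\beta|}
\]
as graded vector spaces. By \eqref{eq:parts} and $\sum_\beta z^{|\beta|}=(1-z)^{-n}$,
\begin{equation}\label{eq:first}
\sum_{a\ge0}z^aH'(R/\fa^{a+1})=(1-z)^{-n-1}G_b.
\end{equation}

Second, filter $R/\fa^{a+1}$ by the images of $I^0\supseteq I^1\supseteq\cdots\supseteq I^{a+1}$. The last image is zero. For $0\le c\le a$ we have $\fm_b^{a+1-c}I^c\subseteq\fa^{a+1}$, so the $c$-th successive quotient is a quotient of $M^{(c)}/\fm_b^{a+1-c}M^{(c)}$. Writing $a=c+e$ and using \eqref{eq:first}, we obtain
\begin{equation}\label{eq:second}
(1-z)^{-n-1}G_b\le\sum_{c,e\ge0}z^{c+e}\,H'\bigl(M^{(c)}/\fm_b^{e+1}M^{(c)}\bigr).
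\end{equation}

We now sum over $b$. The $R$-module $M^{(c)}$ is generated in degree $(c,\dots,c)$. Hence, for each $\alpha\in\N^{k-1}$, the $\K[y]$-module $\bigoplus_iM^{(c)}_{(\alpha,i)}$ is finitely generated, and is generated in degree $c$. Lemma~\ref{lem:mult} gives
\[
\sum_{b\in S^n}H'\bigl(M^{(c)}/\fm_b^{e+1}M^{(c)}\bigr)\le\sum_\alpha (s')^\alpha\sum_{0\le i<q(e+1+n)}\dim M^{(c)}_{(\alpha,c+i)}.
\]
A given index $i$ occurs only for $e>i/q-n-1$. The sum of $z^e$ over these $e$ is at most $w^iz^{-n-1}/(1-z)$. Therefore \eqref{eq:second} yields
\begin{align*}
\sum_{b\in S^n}G_b&\le z^{-n-1}(1-z)^n\sum_{c\ge0}z^c\sum_{\alpha}\sum_{i\ge0}(s')^\alpha w^i\dim M^{(c)}_{(\alpha,c+i)}\\
&=z^{-n-1}(1-z)^n\sum_{c\ge0}(z/w)^cH(M^{(c)};s',w)\\
&=z^{-n-1}\Bigl(\frac{1-z}{1-w}\Bigr)^nH'(R')\,\Phi_f(z/w;s',w).
\end{align*}
Since $1-z=1-w^q\le q(1-w)$, dividing by $q^nH'(R')$ finishes the proof.
\end{proof}

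\begin{theorem}[Schwartz--Zippel inequality for multilinear varieties]\label{thm:grid}
Let $k\ge1$, and let $Z\subseteq\K^{n_1}\times\cdots\times\K^{n_k}$ be the common zero set of a family of $k$-linear forms. Put $r\coloneqq\codim Z$. For any nonempty finite sets $S_1,\dots,S_k\subseteq\K$,
\[
\frac{|Z\cap(S_1^{n_1}\times\cdots\times S_k^{n_k})|}{|S_1|^{n_1}\cdots|S_k|^{n_k}}\le\Bigl(1-\prod_{j=1}^k\Bigl(1-\frac1{|S_j|}\Bigr)\Bigr)^r.
\]
Equality holds for the forms $x_{1,i}\cdots x_{k,i}$, $1\le i\le r$, whenever every $S_j$ contains $0$.
\end{theorem}
\begin{proof}
Put $q_j\coloneqq|S_j|$ and $\theta\coloneqq\prod_j(1-1/q_j)$. We may assume that $r\ge1$ and that all $q_j\ge2$, since otherwise the bound is $1$. By Lemma~\ref{lem:regular}, the span of the given forms contains a regular sequence $f=(f_1,\dots,f_r)$. It suffices to bound the proportion of grid points at which $f$ vanishes.

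Fix $z\in(0,1)$, put $z_0\coloneqq z$, and define
\[
s_j\coloneqq z_{j-1}^{1/q_j},\qquad z_j\coloneqq z_{j-1}/s_j=z_{j-1}^{1-1/q_j}\qquad(1\le j\le k).
\]
For $0\le j\le k$, let $\varphi_j$ be the average of
\[
\Phi_{f(x_1,\dots,x_j,b_{j+1},\dots,b_k)}(z_j;s_1,\dots,s_j)
\]
over all $(b_{j+1},\dots,b_k)\in S_{j+1}^{n_{j+1}}\times\cdots\times S_k^{n_k}$. By Lemma~\ref{lem:ends}(a), $\varphi_0$ is the proportion that we wish to bound. Apply Proposition~\ref{prop:step} for each fixed $(b_{j+1},\dots,b_k)$ and average. Since $z_{j-1}\ge z$, this gives
\[
\varphi_{j-1}\le z^{-n_j-1}\varphi_j\qquad(1\le j\le k).
\]
We have $z_k=z^\theta$ and $z_ks_1\cdots s_k=z$, so $s_1\cdots s_k=z^{1-\theta}$. Lemma~\ref{lem:ends}(b) evaluates $\varphi_k$, and we conclude that
\[
\varphi_0\le z^{-(n_1+\cdots+n_k+k)}\Bigl(\frac{1-z^{1-\theta}}{1-z}\Bigr)^r.
\]
Letting $z\to1$ gives $\varphi_0\le(1-\theta)^r$.

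In the stated example, the $r$ forms involve disjoint sets of variables. Each of them vanishes on a proportion $1-\theta$ of the grid, so equality holds.
\end{proof}

\section{Analytic rank and geometric rank under field extension}

\begin{theorem}[Sharp comparison of analytic and geometric rank]\label{thm:sharp}
For every $d\ge2$, every prime power $q$ and every $T\in\F_q^{n_1}\otimes\cdots\otimes\F_q^{n_d}$,
\[
\AR(T)\ge\kappa(d,q)\GR(T),
\]
with equality for $T=\Id_r$. In particular,
\[
\GR(T)\le\frac{\AR(T)}{\kappa(d,2)}\le2^{d-1}\ln2\cdot\AR(T)
\]
over every finite field, and $1/\kappa(d,2)$ is the least constant with this property.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:grid} to $Z(T)$, with $\K=\overline\F_q$, $k=d-1$ and $S_1=\cdots=S_k=\F_q$. This gives $q^{-\AR(T)}\le q^{-\kappa(d,q)\GR(T)}$. The remaining assertions follow from Lemma~\ref{lem:kappa}.
\end{proof}

\begin{corollary}[Geometric rank as a lower limit]\label{cor:liminf}
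For every tensor $T$ over $\F_q$,
\[
\liminf_{l\to\infty}\AR(T^{\F_{q^l}})=\GR(T).
\]
\end{corollary}
\begin{proof}
Since $\kappa(d,q^l)\to1$, Theorem~\ref{thm:sharp} shows that the lower limit is at least $\GR(T)$. Conversely, choose an irreducible component of $Z(T)$ of maximal dimension. It is defined over some $\F_{q^{l_0}}$. Theorem~\ref{thm:LW} gives $\AR(T^{\F_{q^l}})\le\GR(T)+o(1)$ as $l\to\infty$ through multiples of $l_0$.
\end{proof}

Corollary~\ref{cor:liminf} is the form of \cite[Theorem~4.3]{CY25} that we need; compare \cite[Theorem~8.1]{KMZ23}. The next two statements adapt the counting argument of Baily and Lampert \cite{BL24} to a fixed finite extension.

\begin{lemma}\label{lem:coset}
Let $F\colon G_1\times\cdots\times G_k\to G$ be a multi-additive map of abelian groups, and let $G_j'\subseteq G_j$ be finite subgroups. Then $F$ has at most as many zeros in any product of cosets $\prod_j(a_j+G_j')$ as it has in $\prod_jG_j'$.
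\end{lemma}
\begin{proof}
Fix all arguments but the $j$-th. The zeros in $a_j+G_j'$ form either the empty set or a coset of the group of zeros in $G_j'$. Thus replacing $a_j$ by $0$ does not decrease the count. Do this for each $j$ in turn.
\end{proof}

\begin{proposition}\label{prop:descent}
If $T$ is a tensor of order $d$ over $\F_q$ and $[\F:\F_q]=l$, then
\[
\AR(T^\F)\ge\frac1l\Bigl\lceil\frac l{d-1}\Bigr\rceil\AR(T).
\]
\end{proposition}
\begin{proof}
Let $F(x_1,\dots,x_{d-1})\coloneqq T(x_1,\dots,x_{d-1},\cdot)$. For $m\ge1$, let $Z_m$ be the set of zeros of $F$ in $\F_q[t]^N$ whose entries have degree less than $m$. Thus $|Z_1|=q^{N-\AR(T)}$.

The constant term of an element of $Z_m$ lies in $Z_1$. By Lemma~\ref{lem:coset}, each constant term occurs at most as often as $0$ does. For $m\ge2$, the elements with constant term $0$ form the set $tZ_{m-1}$. Hence $|Z_m|\le|Z_1||Z_{m-1}|$, and so $|Z_m|\le|Z_1|^m$.

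Now write $\F=\F_q(\alpha)$ and take $m\coloneqq\lceil l/(d-1)\rceil$. Let $V\subseteq\F$ be the $\F_q$-span of $1,\alpha,\dots,\alpha^{m-1}$. Since $(d-1)(m-1)<l$, evaluation at $\alpha$ identifies $Z_m$ with the set of zeros of $F$ in $V^N$. The subgroup $V^N$ has index $q^{(l-m)N}$ in $\F^N$, so Lemma~\ref{lem:coset} gives
\[
q^{lN-l\AR(T^\F)}=|Z(T)\cap\F^N|\le q^{(l-m)N}|Z_1|^m=q^{lN-m\AR(T)}.\qedhere
\]
\end{proof}

\begin{theorem}[Stability of analytic rank]\label{thm:stab}
For every tensor $T$ of order $d$ over $\F_q$ and every finite extension $\F/\F_q$,
\[
\frac1{d-1}\AR(T)\le\AR(T^\F)\le\frac{d-1}{\kappa(d,q)}\AR(T).
\]
The constant on the right cannot be replaced by any number smaller than $1/\kappa(d,q)$.
\end{theorem}
\begin{proof}
The left inequality follows from Proposition~\ref{prop:descent}. Apply it to $T^\F$ and all finite extensions of $\F$. By Corollary~\ref{cor:liminf}, we recover the bound $\AR(T^\F)\le(d-1)\GR(T)$ of \cite{BL24}. Theorem~\ref{thm:sharp} now gives the right inequality. Finally, for $T=\Id_1$ and $\F=\F_{q^l}$, the ratio $\AR(T^\F)/\AR(T)$ equals $\kappa(d,q^l)/\kappa(d,q)$. This tends to $1/\kappa(d,q)$ as $l\to\infty$.
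\end{proof}

\section{Tensors whose ranks drop under field extension}

We now construct tensors that lose a large part of their rank over an extension field. They are truncated products of polynomials, twisted by the Frobenius map in the manner of a cyclic algebra. The weights $a_e$ below are modelled on the $d$-partite hypergraphs for which Lov\'asz's bound $d/2$ on the ratio of the covering number to the fractional covering number is asymptotically tight; see \cite{AHK96}.

Fix $d\ge2$, a prime power $q$, and positive integers $l,A,m$ with $l\le dA$. Put
\[
n\coloneqq dA-l+1,\qquad a_e\coloneqq\max\{A-e,0\}\quad(0\le e<n).
\]
Let $\Delta$ be the set of $\mathbf e=(e_1,\dots,e_d)\in\N^d$ with $e_1+\cdots+e_d=n-1$. For $\mathbf e\in\Delta$, put $b_j(\mathbf e)\coloneqq a_{e_1}+\cdots+a_{e_{j-1}}$, and note that
\begin{equation}\label{eq:cover}
a_{e_1}+\cdots+a_{e_d}\ge dA-(n-1)=l.
\end{equation}
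Let $L\coloneqq\F_{q^{lm}}$ and let $\sigma(x)\coloneqq x^q$. We define an $\F_q$-multilinear form $T_{l,A,m}$ on $d$ copies of $L^n$ by
\begin{equation}\label{eq:twisted}
T_{l,A,m}(x_1,\dots,x_d)\coloneqq\sum_{\mathbf e\in\Delta}\tr_{L/\F_q}\Bigl(\prod_{j=1}^d\sigma^{b_j(\mathbf e)}(x_{j,e_j})\Bigr),
\end{equation}
where $x_j=(x_{j,0},\dots,x_{j,n-1})$. Its extension to a field $\F$ is given by the same formula, with $L$, $\sigma$ and $\tr_{L/\F_q}$ replaced by $E\coloneqq L\otimes_{\F_q}\F$, $\tau\coloneqq\sigma\otimes1$ and $\tr_{E/\F}$.

\begin{proposition}[Ranks of the twisted tensors]\label{prop:twisted}
Let $T\coloneqq T_{l,A,m}$, and let $\F/\F_q$ be a finite extension.
\begin{enumerate}[(a)]
\item If $[\F:\F_q]$ is coprime to $lm$, in particular if $\F=\F_q$, then
\[
\AR(T^\F)\ge lmn-\log_{|\F|}\binom{n+d-2}{d-2}.
\]
\item If $[\F:\F_q]=l$, then $\SR(T^\F)\le mdA(A+1)/2$.
\end{enumerate}
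\end{proposition}
\begin{proof}
(a) Here $E$ is a field of degree $lm$ over $\F$. Given $x_1,\dots,x_{d-1}\in E^n$, let $\nu_j$ be the least $e$ with $x_{j,e}\ne0$, and put $\nu_j\coloneqq n$ if $x_j=0$.

Suppose that $\nu_1+\cdots+\nu_{d-1}\le n-1$. Let $x_d$ be supported on the single index $\nu_d\coloneqq n-1-\sum_{j<d}\nu_j$. Every $\mathbf e\in\Delta$ with $e_d=\nu_d$, other than $\boldsymbol\nu=(\nu_1,\dots,\nu_d)$, has $e_j<\nu_j$ for some $j<d$. Hence only $\boldsymbol\nu$ contributes to \eqref{eq:twisted}, and
\[
T^\F(x_1,\dots,x_d)=\tr_{E/\F}\bigl(\lambda\,\tau^{b_d(\boldsymbol\nu)}(x_{d,\nu_d})\bigr)
\]
for some $\lambda\ne0$ that does not depend on $x_d$. The trace form is nondegenerate, so this is nonzero for a suitable $x_d$.

It follows that every $\F$-point of $Z(T)$ satisfies $\nu_1+\cdots+\nu_{d-1}\ge n$. For such a point there is $(c_1,\dots,c_{d-1})\in\N^{d-1}$ with sum $n$ such that $\nu_j\ge c_j$ for all $j<d$. There are $\binom{n+d-2}{d-2}$ such tuples, and each defines a subspace of density $|E|^{-n}=|\F|^{-lmn}$. This proves (a).

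(b) Here $E$ is a product of $l$ fields, each of degree $m$ over $\F$. The subalgebra of $E$ fixed by $\tau$ is the field $\F$, so $\tau$ permutes the $l$ primitive idempotents transitively. Label them $\varepsilon_i$, $i\in\mathbb Z/l\mathbb Z$, so that $\tau(\varepsilon_i)=\varepsilon_{i+1}$. Let
\[
U\coloneqq\{x\in E^n:\varepsilon_ix_e=0\text{ whenever }0\le e<n\text{ and }0\le i<a_e\}.
\]
This is an $\F$-subspace of codimension at most $m\sum_ea_e\le mA(A+1)/2$.

Let $x_1,\dots,x_d\in U$ and $\mathbf e\in\Delta$. The factor $\tau^{b_j(\mathbf e)}(x_{j,e_j})$ is annihilated by $\varepsilon_i$ for $b_j(\mathbf e)\le i<b_j(\mathbf e)+a_{e_j}$. By \eqref{eq:cover}, these $d$ consecutive intervals cover $\{0,\dots,l-1\}$. So the product of the $d$ factors is annihilated by every $\varepsilon_i$, and is therefore zero. Thus $T^\F$ vanishes on $U^d$, and Lemma~\ref{lem:slice} applies.
\end{proof}

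\begin{theorem}[Lower bounds for the stability constants]\label{thm:lower}
For every $d\ge2$, every prime power $q$ and every $\eta>0$, there are a nonzero tensor $T$ of order $d$ over $\F_q$ and a finite extension $\F/\F_q$ such that
\[
\AR(T)\ge\Bigl(\frac d2-\eta\Bigr)\SR(T^\F).
\]
Consequently, each of the ratios
\[
\frac{\AR(T)}{\AR(T^\F)},\qquad\frac{\AR(T)}{\GR(T)},\qquad\frac{\PR(T)}{\PR(T^\F)},\qquad\frac{\SR(T)}{\SR(T^\F)}
\]
has supremum at least $d/2$. For the last ratio the supremum is exactly $d/2$.
\end{theorem}
\begin{proof}
Let $T\coloneqq T_{l,A,m}$ and $\F\coloneqq\F_{q^l}$. With $l$ and $A$ fixed, Proposition~\ref{prop:twisted} gives
\begin{equation}\label{eq:ratio}
\liminf_{m\to\infty}\frac{\AR(T)}{\SR(T^\F)}\ge\frac{2l(dA-l+1)}{dA(A+1)}.
\end{equation}
For $A=2u$ and $l=du+1$, the right-hand side equals $(du+1)/(2u+1)$. This tends to $d/2$ as $u\to\infty$, which proves the first assertion.

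By Lemma~\ref{lem:order}, each of the four numerators is at least $\AR(T)$, and each denominator is at most $\SR(T^\F)$. Finally, Derksen \cite{Der22} proved that $\SR(T)\le\frac d2\SR(T^{\overline\K})$ for every tensor of order $d$ over a perfect field $\K$, and $\SR(T^{\overline\F_q})\le\SR(T^\F)$.
\end{proof}

Theorems~\ref{thm:stab} and~\ref{thm:lower} together prove \eqref{eq:constants}. For an extension of fixed degree, the lower stability constant is determined asymptotically as $d\to\infty$.

\begin{corollary}[Extensions of small degree]
For $1\le l\le d-1$ and every prime power $q$,
\[
\frac1l\le\inf_{T\ne0}\frac{\AR(T^{\F_{q^l}})}{\AR(T)}\le\frac1l\cdot\frac d{d-l+1},
\]
where $T$ ranges over tensors of order $d$ over $\F_q$.
\end{corollary}
\begin{proof}
The lower bound is Proposition~\ref{prop:descent}. The upper bound follows from \eqref{eq:ratio} with $A=1$, together with Lemma~\ref{lem:order}.
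\end{proof}

\begin{remark}\label{rmk:limit}
For $d\ge3$, the lower limit in Corollary~\ref{cor:liminf} need not be a limit. Take $T=T_{d+1,2,1}$, so that $n=d$. By Proposition~\ref{prop:twisted}(b) and Lemma~\ref{lem:order}, $\GR(T)\le3d$. By Proposition~\ref{prop:twisted}(a), $\AR(T^{\F_{q^h}})\ge d(d+1)-o(1)$ as $h\to\infty$ through integers coprime to $d+1$. Thus \cite[Theorem~4.3]{CY25}, which is stated with a limit, requires this correction. The reason is that the largest components of $Z(T)$ need not be defined over $\F_{q^h}$. The deduction of \cite[Proposition~4.4]{CY25} needs only the lower limit and is unaffected.
\end{remark}

The gaps of $2$ and $d-1$ in \eqref{eq:constants} remain open. We expect that the twisted tensors and the identity tensor give the true values.

\begin{conjecture}[Optimal stability constants]\label{conj}
For all $d\ge2$ and all prime powers $q$, we have $c(d,q)=2/d$ and $C(d,q)=1/\kappa(d,q)$.
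\end{conjecture}

\appendix
\section{Regular sequences}

Let $R$ and $\K$ be as in Section~3, with $k\ge1$.

\begin{lemma}[{\cite[Theorem~16.2]{Mat86}}]\label{lem:rees}
If an ideal $I$ is generated by a regular sequence $f_1,\dots,f_r$, then the map $(R/I)[v_1,\dots,v_r]\to\bigoplus_{c\ge0}I^c/I^{c+1}$ sending $v_i$ to the class of $f_i$ in $I/I^2$ is an isomorphism.
\end{lemma}

\begin{lemma}\label{lem:regular}
Let $W$ be a vector space of $k$-linear forms whose common zero set has codimension $r$. Then $W$ contains a regular sequence of length $r$.
\end{lemma}
\begin{proof}
Suppose that $f_1,\dots,f_i\in W$ is a regular sequence with $0\le i<r$. The ring $R$ is Cohen--Macaulay, so all associated primes of $(f_1,\dots,f_i)$ have height $i$ \cite[Theorems~17.6 and~17.7]{Mat86}. None of them contains $W$, because $W$ generates an ideal of height $r$. Since $\K$ is infinite, some $f_{i+1}\in W$ lies outside all of them. This element is a nonzerodivisor modulo $(f_1,\dots,f_i)$.
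\end{proof}

\section{Number of rational points}

\begin{theorem}[{\cite{LW54}}]\label{thm:LW}
If $X$ is a geometrically irreducible affine variety over $\F_q$, then $|X(\F_{q^l})|=(1+o(1))\,q^{l\dim X}$ as $l\to\infty$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AKZ21} K.~Adiprasito, D.~Kazhdan and T.~Ziegler, \emph{On the Schmidt and analytic ranks for trilinear forms}, arXiv:2102.03659.

\bibitem{AHK96} R.~Aharoni, R.~Holzman and M.~Krivelevich, \emph{On a theorem of Lov\'asz on covers in $r$-partite hypergraphs}, Combinatorica \textbf{16} (1996), 149--174.

\bibitem{Alu16} P.~Aluffi, \emph{Segre classes as integrals over polytopes}, J. Eur. Math. Soc. \textbf{18} (2016), 2849--2863.

\bibitem{BL24} B.~Baily and A.~Lampert, \emph{Strength is bounded linearly by Birch rank}, arXiv:2410.00248.

\bibitem{CY25} Q.~Chen and K.~Ye, \emph{Stability of ranks under field extensions}, Discrete Analysis 2025:27.

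\bibitem{CY26} Q.~Chen and K.~Ye, \emph{Partition rank and analytic rank over finite field}, arXiv:2611.30721.

\bibitem{CM22} A.~Cohen and G.~Moshkovitz, \emph{Structure vs.\ randomness for bilinear maps}, Discrete Analysis 2022:12.

\bibitem{Der22} H.~Derksen, \emph{The G-stable rank for tensors and the cap set problem}, Algebra Number Theory \textbf{16} (2022), 1071--1097.

\bibitem{DKSS13} Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

\bibitem{GW11} W.~T. Gowers and J.~Wolf, \emph{Linear forms and higher-degree uniformity for functions on $\F_p^n$}, Geom. Funct. Anal. \textbf{21} (2011), 36--69.

\bibitem{KMZ23} S.~Kopparty, G.~Moshkovitz and J.~Zuiddam, \emph{Geometric rank of tensors and subrank of matrix multiplication}, Discrete Analysis 2023:1.

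\bibitem{LW54} S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{Lov19} S.~Lovett, \emph{The analytic rank of tensors and its applications}, Discrete Analysis 2019:7.

\bibitem{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{MZ24} G.~Moshkovitz and D.~G. Zhu, \emph{Uniform stability of ranks}, arXiv:2411.03412.

\bibitem{MZ26} G.~Moshkovitz and D.~G. Zhu, \emph{Schur complements for tensors and multilinear commutative rank}, arXiv:2603.11038.

\end{thebibliography}

\end{document}
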